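\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{lem}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exm}[thrm]{Example}
\newtheorem{rem}[thrm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dom}{dom}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Finite globalization of partial automorphisms]{Finite globalization of partial automorphisms of switching classes and hypertournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the globalization of partial automorphisms on finite sets. We show that the switching classes of tournaments, and hence the double covers of tournaments, do not have the extension property for partial automorphisms. We also show that, for $n\ge4$, this property fails in every hereditary class of $n$-hypertournaments with arbitrarily large members.
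\end{abstract}

\maketitle

\section*{Introduction}

A partial action of a group on a set is always the restriction of a global one \cite{Ab,KL}, but the global action is usually infinite. The problem changes if one asks for a finite set which carries a prescribed kind of structure. E.~Hrushovski \cite{Hr} proved that every finite graph is an induced subgraph of a finite graph in which all of its partial automorphisms extend to automorphisms. This \emph{extension property for partial automorphisms} (EPPA) was later established for many other classes \cite{He,HL,HO,HKN}.

The property is a basic tool in the study of automorphism groups of homogeneous structures. It enters the proof of the small index property of the random graph \cite{HHLS}, and it implies that the automorphism group is amenable \cite{KR}. Much work has therefore gone into deciding it along G.~Cherlin's list \cite{Ch} of homogeneous directed graphs \cite{He,PS,HJKS}. As far as we know, this work left three cases: the tournaments (with the classes composed from them), the double covers of tournaments, and the oriented graphs with no independent set of a given size. In each case the automorphism group is amenable \cite{PS}, so the usual obstruction is absent. The first case is the question of B.~Herwig and D.~Lascar \cite{HL}; see \cite{HPSW,EG} for progress on it.

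The second case is of a cohomological nature. A double cover is the same thing as a switching class of tournaments, and this is an alternating $2$-cocycle on a set with values in $\{\pm1\}$. Symmetric $2$-cocycles are the two-graphs, which do have EPPA \cite{EHKN}. Alternating sign functions of $n$ variables are called $n$-hypertournaments. Four homogeneous $3$-hypertournaments are considered in \cite{CHKN}: the cyclic order, the generic switching class, the generic $H_4$-free one and the generic one. The closest earlier result is due to M.~Kone\v cn\'y \cite{Ko}. Using coprime actions, he showed that for $n\ge6$ no unbounded hereditary strong amalgamation class of $n$-hypertournaments has EPPA, and he excluded further strong amalgamation classes which contain certain special structures.

One step of our method has an analogue in the paper \cite{DKS} by M.~Dokuchaev, M.~Khrypchenko and J.~J.~Sim\'on. They globalize a partial cocycle by reducing a transitive partial action to one block, and the cocycle to the stabilizer of that block. We apply a similar reduction to a finite globalization which is assumed to exist. On an abelian block the partial automorphisms are described by a $1$-cocycle, and passing to the stabilizer costs one point and removes one term of the derived series. Stabilizers in a globalization must therefore have long derived series. The $2$-cocycle of a switching class, on the other hand, forces the relevant series to be short.

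The purpose of this article is to settle the second case by means of this conflict, and to treat hypertournaments in the same way. Section~\ref{sec-background} collects definitions and the theorems on finite groups that we quote. In Section~\ref{sec-cocycle} we describe the partial $2$-cocycle of a switching class. The reduction to a block is carried out in Section~\ref{sec-block} and results in Theorem~\ref{derived}. Section~\ref{sec-main} contains the main result, Theorem~\ref{five}: the cyclic order on five points has no finite globalization among switching classes. It follows that double covers of tournaments do not have EPPA (Corollary~\ref{double}). We also exclude the $H_4$-free class (Theorem~\ref{H4}) and all unbounded hereditary classes with $n\ge4$ (Corollary~\ref{classes}). The latter extends the theorem of \cite{Ko} to $n=4,5$ and removes the amalgamation hypothesis. In Section~\ref{sec-size} we prove that a globalization of a transitive tournament must have doubly exponential size. Section~\ref{sec-exm} shows that five points are needed in Theorem~\ref{five}, and records an elementary counterexample for the third case above. We do not decide EPPA for the class of all tournaments or for the class of all $3$-hypertournaments.

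\section{Background on globalization and hypertournaments}\label{sec-background}

Groups act on the left, and $G_x$ is the stabilizer of $x$. For a finite group $G$ we write $O(G)$ for its largest normal subgroup of odd order. The Klein four-group counts as dihedral. Substructures are always induced.

\begin{defn}[see \cite{HL}]
A \emph{partial automorphism} of a finite relational structure $A$ is an isomorphism between two of its substructures. A \emph{finite globalization} of $A$, also called an EPPA-witness, is a finite structure $X$ which contains $A$ and in which every partial automorphism of $A$ extends to an automorphism. A class has \emph{EPPA} if each of its members has a finite globalization in the class.
\end{defn}

A class is \emph{hereditary} if it is closed under isomorphisms and substructures, and \emph{unbounded} if it has arbitrarily large members.

\begin{defn}[see \cite{CHKN}]
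Let $n\ge2$. An \emph{$n$-hypertournament} is a set with a function $\om$ from its $n$-tuples of distinct points to $\{\pm1\}$ which changes sign whenever two entries are interchanged. It is \emph{monotone} if its points can be listed as $a_1,\dots,a_m$ so that $\om$ has the same value on all tuples with increasing indices.
\end{defn}

A finite globalization of an $n$-hypertournament is understood to be an $n$-hypertournament. For $n=2$ we get the tournaments, and the monotone ones are the transitive tournaments. A monotone $3$-hypertournament is a cyclic order. We denote by $H_4$ the $3$-hypertournament formed by the oriented faces of a tetrahedron. Its automorphism group is $A_4$.

\begin{rem}\label{partial}
No automorphism of an $n$-hypertournament induces an odd permutation on an $n$-element subset. The following maps are partial automorphisms:
\begin{enumerate}
\item all injections defined on fewer than $n$ points;
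\item the even permutations of an $n$-element subset;
\item in the monotone case, all injections which preserve the order of the indices;
\item in the monotone case with $n=3$, the cyclic rotations of any subset.
\end{enumerate}
\end{rem}

We shall use the following results on finite groups.

\begin{thrm}\label{groups}
Let $G$ be a finite group and $P$ a Sylow $2$-subgroup of $G$.
\begin{enumerate}
\item \textup{(See \cite[III.8.2]{Hu}.)} If $P\ne1$ contains no Klein four-group, then it has only one involution and is cyclic or generalized quaternion.
\item \textup{(Burnside, see \cite[IV.2.8]{Hu}; Brauer--Suzuki \cite{BS}.)} If $P$ is cyclic, then $G/O(G)\cong P$. If $P$ is generalized quaternion, then $G/O(G)$ has a central involution.
\item \textup{(Gorenstein--Walter \cite{GW}.)} If $P$ is dihedral, then $G/O(G)$ is isomorphic to $P$, to $A_7$, or to a group between $\PSL_2(q)$ and $\PGaL_2(q)$ with $q$ odd.
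\item \textup{(Dickson, see \cite[II.8]{Hu}.)} For $q$ odd, the Sylow $2$-subgroups of $\PSL_2(q)$ are dihedral, and each subgroup of odd order is cyclic or fixes a point of the projective line.
\item \textup{(Bender \cite{Be}.)} Suppose that $G$ is a transitive permutation group with point stabilizers of even order, and that no involution fixes two points. Then either $P$ is cyclic or generalized quaternion, or $G$ has a normal subgroup $\PSL_2(q)$, $\mathrm{Sz}(q)$ or $\mathrm{PSU}_3(q)$, with $q\ge4$ even, in its usual doubly transitive action.
\item \textup{(Feit--Thompson \cite{FT}.)} If $P=1$, then $G$ is solvable.
\item \textup{(P\'alfy, Wolf, see \cite[Theorem 3.5]{MW}.)} If $G$ is solvable and acts faithfully and irreducibly on a finite vector space $V$, then $|G|\le|V|^{9/4}$.
\end{enumerate}
\end{thrm}

\section{Switching classes and their partial \texorpdfstring{$2$}{2}-cocycle}\label{sec-cocycle}

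The facts in this section are known, and Lemma~\ref{sylow} is due to L.~Babai and P.~J.~Cameron \cite{BC}. We include the short proofs.

\begin{defn}
A $3$-hypertournament is \emph{even} if for all distinct points $v,x,y,z$ one has
\begin{equation}\label{cocycle}
\om(x,y,z)\,\om(v,y,z)\,\om(v,x,z)\,\om(v,x,y)=1.
\end{equation}
\end{defn}

A tournament $t$ gives an even $3$-hypertournament by
\begin{equation}\label{delta}
\om(x,y,z)=t(x,y)\,t(y,z)\,t(x,z).
\end{equation}
Every even $\om$ arises in this way: fix a point $v$ and put $t(v,x)=1$ and $t(x,y)=\om(v,x,y)$ for $x,y\ne v$. In particular, a transitive tournament gives a cyclic order, so cyclic orders are even.

\begin{lem}\label{signs}
Let $\om$ be given by \eqref{delta}, and let $f$ be a partial automorphism of $\om$ with non-empty domain. There is a function $s_f:\dom f\to\{\pm1\}$, unique up to sign, such that
\begin{equation}\label{switch}
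t(fx,fy)=s_f(x)\,s_f(y)\,t(x,y)
\end{equation}
for all distinct $x,y\in\dom f$.
\end{lem}
\begin{proof}
The function $d(x,y)=t(fx,fy)\,t(x,y)$ is symmetric, and \eqref{delta} gives $d(x,y)\,d(y,z)\,d(x,z)=1$. Fix $v\in\dom f$ and put $s_f(v)=1$ and $s_f(x)=d(v,x)$ for $x\ne v$. Then \eqref{switch} holds. The product of two solutions of \eqref{switch} is constant.
\end{proof}

The same argument shows that two tournaments give the same $\om$ exactly when one is obtained from the other by reversing all arcs between a subset and its complement. Thus even $3$-hypertournaments are the \emph{switching classes of tournaments}, also known as oriented two-graphs.

By the uniqueness in Lemma~\ref{signs}, the expression
\[
w(f,g)=s_f(gx)\,s_g(x)\,s_{fg}(x)
\]
does not depend on $x\in\dom fg$. It is a partial $2$-cocycle with values in $\{\pm1\}$. On the automorphism group of a finite globalization the same formula gives an ordinary $2$-cocycle. We need the corresponding central extension.

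The \emph{double cover} of a tournament $t$ on $X$ is the oriented graph on $X\times\{\pm1\}$ in which $(x,1)$ and $(x,-1)$ are not adjacent, and the other pairs are oriented by
\[
\hat t\bigl((x,\e),(y,\eta)\bigr)=\e\eta\,t(x,y).
\]
By \eqref{switch}, the two maps
\begin{equation}\label{lift}
(x,\e)\mapsto\bigl(fx,\pm s_f(x)\e\bigr)
\end{equation}
are partial automorphisms of the double cover.

\begin{lem}[see \cite{BC}]\label{sylow}
The automorphism group $G$ of a finite even $3$-hypertournament has cyclic or dihedral Sylow $2$-subgroups.
\end{lem}
\begin{proof}
The lifts \eqref{lift} of the elements of $G$ form a central extension $\hat G$ of $G$ by $\{\pm1\}$. Suppose that an involution of $\hat G$ lies over an element $g\ne1$. It then interchanges two vertices with different first coordinates. These vertices are joined by an arc, which would be reversed. So $-1$ is the only involution of $\hat G$. By Theorem~\ref{groups}(1) a Sylow $2$-subgroup of $\hat G$ is cyclic or generalized quaternion, and its quotient by $\{\pm1\}$ is cyclic or dihedral.
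\end{proof}

\section{From an orbit to a block}\label{sec-block}

We now isolate the part of the partial action that will be followed through blocks and stabilizers. It is the finite form of an order-indiscernible sequence, and we borrow its name from probability theory.

\begin{defn}
Let a group $G$ act on a set $X$. A sequence $(a_1,\dots,a_m)$ of distinct points of $X$ is \emph{spreadable} for $G$ if any two of its subsequences of equal length $k$ lie in the same $G$-orbit on $X^k$.
\end{defn}

By Remark~\ref{partial}(3), the points of a monotone hypertournament form a spreadable sequence for the automorphism group of any finite globalization.

\begin{lem}\label{block}
Let $(a_1,\dots,a_m)$ be spreadable for $G$, with $m\ge2$.
\begin{enumerate}
\item The sequence $(a_2,\dots,a_m)$ is spreadable for $G_{a_1}$.
\item Let a $G$-invariant equivalence relation be given on the orbit of $a_1$. Either the classes of the $a_i$ are distinct and form a spreadable sequence for $G$, or all $a_i$ lie in one class $\Delta$ and form a spreadable sequence for the stabilizer of $\Delta$.
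\end{enumerate}
\end{lem}
\begin{proof}
For (1), put $a_1$ in front of both subsequences. For (2), note that the pairs $(a_i,a_j)$ with $i<j$ lie in one orbit, so either none or all of them consist of equivalent points. The first case is clear. In the second case, an element which carries one non-empty subsequence to another sends a point of $\Delta$ into $\Delta$, and hence stabilizes $\Delta$.
\end{proof}

The next lemma deals with a single abelian block.

\begin{lem}\label{abelian}
Let $G$ act on $\Delta$, and let $V$ be an abelian normal subgroup of $G$ which is transitive on $\Delta$. If $\Delta$ contains a spreadable sequence of length $m\ge2$ for $G$, then $G/V$ has an action with a spreadable sequence of length $m-1$.
\end{lem}
\begin{proof}
Since $V$ is abelian and transitive, all points of $\Delta$ have the same stabilizer $V_0$ in $V$. Hence $V_0$ is normal in $G$, and $W=V/V_0$ acts regularly on $\Delta$. Conjugation makes $W$ a $G/V$-module, which we write additively. For $a,b\in\Delta$ let $b-a$ be the element of $W$ which carries $a$ to $b$. Then
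\begin{equation}\label{difference}
g(b-a)=gb-ga
\end{equation}
for all $g\in G$.

Let $(a_1,\dots,a_m)$ be the given sequence and put $c_j=a_j-a_1$. The elements $c_2,\dots,c_m$ are distinct. The map $u(g)=ga_1-a_1$ is a $1$-cocycle, and \eqref{difference} shows that
\[
ga_j=a_k\quad\Longrightarrow\quad gc_j+u(g)=c_k.
\]
The cocycle $u$ vanishes on $G_{a_1}$. By Lemma~\ref{block}(1), the sequence $(c_2,\dots,c_m)$ is therefore spreadable for the linear action of $G_{a_1}$ on $W$, and so for that of $G/V$.
\end{proof}

\begin{thrm}\label{derived}
If a solvable group of derived length $d$ has a spreadable sequence of length $m$, then $m\le d+1$.
\end{thrm}
\begin{proof}
We use induction on $d$. The case $d=0$ is clear, so let $d\ge1$ and $m\ge2$. Let $V$ be the last non-trivial term of the derived series of the group $G$, and apply Lemma~\ref{block}(2) to the partition into $V$-orbits.

If the points lie in distinct orbits, then $G/V$ has a spreadable sequence of length $m$, whence $m\le d$. Otherwise they lie in one $V$-orbit $\Delta$ and are spreadable for its stabilizer $K$, which contains $V$. By Lemma~\ref{abelian}, the group $K/V$ has a spreadable sequence of length $m-1$. Its derived length is at most $d-1$, whence $m-1\le d$.
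\end{proof}

For $3$-hypertournaments one can also discard the normal subgroups of odd order without losing any points.

\begin{lem}\label{odd}
Let $X$ be a finite $3$-hypertournament, $G=\Aut X$, $O=O(G)$ and $\bar G=G/O$. Write $\bar x$ for the $O$-orbit of $x$.
\begin{enumerate}
\item The stabilizers $G_x$ and $\bar G_{\bar x}$ have odd order.
\item If two distinct points $x,y$ are interchanged by an element of $G$, then they are interchanged by an involution, and $\bar x\ne\bar y$.
\end{enumerate}
\end{lem}
\begin{proof}
An involution $g$ which fixes $x$ and moves $y$ induces a transposition on $\{x,y,gy\}$. This is impossible, so $G_x$ has odd order. The same is then true of $\bar G_{\bar x}=G_xO/O$.

If $g$ interchanges $x$ and $y$, then so does an odd power $h$ of $g$ whose order is a power of $2$. As $h^2$ fixes $x$, we have $h^2=1$ by (1). Suppose that $\bar x=\bar y$. Then $h$ stabilizes this orbit, which has odd size. So $h$ fixes a point, contrary to (1).
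\end{proof}

\section{Non-existence of a finite globalization}\label{sec-main}

We are ready for the main result.

\begin{thrm}\label{five}
The cyclic order on five points has no even finite globalization. Consequently, the class of switching classes of finite tournaments does not have EPPA.
\end{thrm}
\begin{proof}
Suppose that $X$ is an even finite globalization of the cyclic order $a_1,\dots,a_5$, and keep the notation of Lemma~\ref{odd}. Any two of the $a_i$ are interchanged by an element of $G$, by Remark~\ref{partial}(1). So the orbits $\bar a_1,\dots,\bar a_5$ are distinct and form a spreadable sequence for $\bar G$. The stabilizer $M$ of $\bar a_1$ in $\bar G$ has odd order, and so it is solvable. By Lemma~\ref{block}(1) and Theorem~\ref{derived}, its derived length is at least $3$.

In particular, $\bar G$ is not a $2$-group. Nor is it $A_7$. Indeed, a subgroup of $A_7$ of odd order has orbits of size $1$, $3$, $5$ or $7$ in the natural action, and a solvable transitive group of prime degree is metabelian. By Lemma~\ref{sylow} and Theorem~\ref{groups}(2),(3), the Sylow $2$-subgroups of $\bar G$ are dihedral and
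\[
\PSL_2(q)\le\bar G\le\PGaL_2(q)
\]
for some odd $q$. Thus $\bar G$ acts on the projective line $\mathbb P$ over $\mathbb F_q$.

We first move the five points to $\mathbb P$. The group $N=M\cap\PGL_2(q)$ has odd order, so it lies in $\PSL_2(q)$. The quotient $M/N$ is cyclic, so $N$ is not abelian. By Theorem~\ref{groups}(4), $N$ fixes a point $p_1\in\mathbb P$. It fixes no other point, because the stabilizer of two points in $\PGL_2(q)$ is cyclic. Since $N$ is normal in $M$, the whole of $M$ fixes $p_1$. Hence $g\bar a_1\mapsto gp_1$ is a well-defined equivariant map from the orbit of $\bar a_1$ to $\mathbb P$. Let $p_i$ be the image of $\bar a_i$.

Apply Lemma~\ref{block}(2) to the fibres of this map. If the $p_i$ were all equal, the stabilizer of $p_1$ in $\bar G$ would have a spreadable sequence of length $5$. This stabilizer is a subgroup of $\mathrm{A\Gamma L}_1(q)$, which has derived length at most $3$, and this contradicts Theorem~\ref{derived}. So the $p_i$ are distinct. Choose the coordinate on $\mathbb P$ so that
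\[
p_1=0,\qquad p_2=1,\qquad p_3=\infty.
\]

Let $k\in\{4,5\}$. By Remark~\ref{partial}(4), some $g\in G$ induces the cycle $(a_1\ a_2\ a_3\ a_k)$. Choose $j\equiv1\pmod4$ divisible by the odd part of the order of $g$. Then $g^j$ is a $2$-element which induces the same cycle. Its fourth power fixes $a_1$, and so is trivial by Lemma~\ref{odd}(1). The image $r$ of $g^j$ in $\bar G$ thus has order $4$ and induces the cycle $(p_1\ p_2\ p_3\ p_k)$.

We claim that $r\in\PGL_2(q)$. If $q$ is not a square, this holds because $\PGL_2(q)$ is normal of odd index in $\PGaL_2(q)$. If $q$ is a square, then $q\equiv1\pmod8$. Let $P$ be a Sylow $2$-subgroup of $\bar G$ which contains $r$. Then $P\cap\PSL_2(q)$ is a Sylow $2$-subgroup of $\PSL_2(q)$. It is dihedral of order at least $8$, and so contains a cyclic subgroup of order $4$. The dihedral group $P$ has only one such subgroup, and therefore $r\in\PSL_2(q)$. This proves the claim.

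So $r$ is a linear fractional transformation with $r(1)=\infty$, $r(\infty)=p_k$ and $r(p_k)=0$, that is,
\[
r(z)=\frac{p_k(z-p_k)}{z-1}.
\]
The remaining condition $r(0)=1$ gives $p_k^2=1$. As $p_k\ne p_2$, we obtain $p_k=-1$. This holds both for $k=4$ and for $k=5$, which contradicts $p_4\ne p_5$.
\end{proof}

\begin{cor}\label{double}
The class of finite oriented graphs which embed in a double cover of a tournament does not have EPPA. More precisely, the double cover of the transitive tournament on five points has no finite globalization in this class.
\end{cor}
\begin{proof}
Suppose that $B$ is such a globalization, with orientation $\hat t$. Being equal or non-adjacent is an equivalence relation on $B$. Let $X$ be its set of classes. The formula
\[
\om([x],[y],[z])=\hat t(x,y)\,\hat t(y,z)\,\hat t(x,z)
\]
does not depend on the representatives, since changing one of them changes the signs of two factors. It makes $X$ an even $3$-hypertournament on which $\Aut B$ acts by automorphisms. The five classes of the given double cover form a cyclic order. Each non-empty partial automorphism of this cyclic order lifts to the double cover by \eqref{lift}, and the lift extends to $B$. So $X$ is an even finite globalization, contrary to Theorem~\ref{five}.
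\end{proof}

\begin{rem}
A Fra\"iss\'e class has EPPA exactly when the automorphism group of its limit has an increasing chain of compact subgroups with dense union \cite[Proposition 6.4]{KR}. The automorphism group of the double cover of the random tournament therefore has no such chain, although it is amenable \cite{PS}.
\end{rem}

For the $H_4$-free class three points suffice.

\begin{thrm}\label{H4}
Every finite globalization of a $3$-hypertournament on three points contains a copy of $H_4$.
\end{thrm}
\begin{proof}
Let $X$ be a finite globalization of $\{a_1,a_2,a_3\}$, and keep the notation of Lemma~\ref{odd}. By that lemma the orbits $\bar a_i$ are distinct, and $G$ contains involutions $g,h$ with $ga_1=a_2$ and $ha_1=a_3$. Their images in $\bar G$ are distinct involutions.

If $G$ contained no Klein four-group, then by Theorem~\ref{groups}(1),(2) the group $\bar G$ would have a central involution. It would lie in every Sylow $2$-subgroup, and so be the only involution of $\bar G$. Hence $G$ contains a Klein four-group $E$.

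By Lemma~\ref{odd}(1), every $E$-orbit has four points. The group $E$ permutes the four triples of such an orbit regularly, so the orbit carries only two $E$-invariant $3$-hypertournaments. These are the two orientations of the tetrahedron, and both are isomorphic to $H_4$.
\end{proof}

In higher arity we obtain a structure with no finite globalization at all.

\begin{thrm}\label{higher}
Let $n\ge4$. A monotone $n$-hypertournament on $n+2$ points has no finite globalization.
\end{thrm}
\begin{proof}
Suppose that $X$ is one. List the given points in order as $a_1,\dots,a_{n-4},b_1,\dots,b_6$. Let $L$ be the pointwise stabilizer of $a_1,\dots,a_{n-4}$ in $\Aut X$, let $Y$ be the $L$-orbit of $b_1$, and let $G$ be the permutation group induced by $L$ on $Y$. By Remark~\ref{partial}, this group has the following properties:
\begin{itemize}
\item $(b_1,\dots,b_6)$ is spreadable for $G$;
\item some element fixes $b_1$ and interchanges $b_2$ and $b_3$;
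\item every even permutation of $\{b_1,b_2,b_3,b_4\}$ is induced by an element of $G$;
\item no element induces an odd permutation on a $4$-element subset of $Y$.
\end{itemize}
By the last property, no involution fixes two points, and no element has order $4$. By the second, the point stabilizers have even order. By the third, the Sylow $2$-subgroups are not cyclic.

Generalized quaternion groups, $\mathrm{Sz}(q)$ and $\mathrm{PSU}_3(q)$ all contain elements of order $4$. Theorem~\ref{groups}(5) therefore identifies $Y$ with a projective line on which $\PSL_2(q)$ acts as a normal subgroup of $G$. Thus $G\le\PGaL_2(q)$. The pointwise stabilizer of $b_1,b_2,b_3$ embeds in $\Aut\mathbb F_q$ and so is abelian. By Lemma~\ref{block}(1), it has the spreadable sequence $(b_4,b_5,b_6)$, contrary to Theorem~\ref{derived}.
\end{proof}

\begin{cor}\label{classes}
Let $\mathcal K$ be an unbounded hereditary class of finite $n$-hypertournaments which has EPPA. Then $n\le3$. If $n=3$, then $\mathcal K$ contains $H_4$ and a hypertournament on four points which is not even.
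\end{cor}
\begin{proof}
By Ramsey's theorem, $\mathcal K$ has monotone members of every size. Now apply Theorems~\ref{higher}, \ref{H4} and \ref{five}, and note that \eqref{cocycle} is a condition on subsets with four points.
\end{proof}

In particular, for $n\ge4$ the age of an infinite homogeneous $n$-hypertournament never has EPPA. Of the four homogeneous $3$-hypertournaments in \cite{CHKN}, only the generic one can have it.

\section{The size of a finite globalization}\label{sec-size}

For tournaments the reduction of Section~\ref{sec-block} gives a lower bound. For comparison, every graph on $m$ vertices has a finite globalization with at most $m2^{m-1}$ vertices \cite{HKN}.

\begin{lem}\label{order}
Let a finite solvable group $G$ act on $X$ with a spreadable sequence of length $m\ge2$. Then $\log_2|G|\ge(13/9)^{m-2}$. If $m\ge3$, then also $\log_2|X|\ge\frac49(13/9)^{m-3}$.
\end{lem}
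\begin{proof}
We use induction on $m$, the case $m=2$ being clear. Let $m\ge3$. In the orbit of $a_1$ choose a smallest block $\Delta$ which contains $a_1$ and $a_2$; the orbit itself counts as a block. By Lemma~\ref{block}(2), the sequence lies in $\Delta$ and is spreadable for the stabilizer $K$ of $\Delta$.

Choose a partition of $\Delta$ into maximal proper blocks for $K$. These are also blocks for $G$, so $a_1$ and $a_2$ lie in different ones. By Lemma~\ref{block}(2) again, the primitive solvable group $\bar K$ induced on these blocks has a spreadable sequence of length $m$. Such a group has a regular elementary abelian normal subgroup $V$, on which $K_0=\bar K/V$ acts faithfully and irreducibly.

Lemma~\ref{abelian} and the inductive hypothesis give $\log_2|K_0|\ge(13/9)^{m-3}$. By Theorem~\ref{groups}(7) we have $|V|\ge|K_0|^{4/9}$. It remains to observe that $|X|\ge|V|$ and $|G|\ge|V|\,|K_0|\ge|K_0|^{13/9}$.
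\end{proof}

\begin{thrm}\label{size}
Let $X$ be a finite globalization of the transitive tournament on $m\ge3$ points. Then $\Aut X$ is solvable of derived length at least $m-1$, and
\[
|X|\ge2^{\frac49\left(\frac{13}9\right)^{m-3}}.
\]
\end{thrm}
\begin{proof}
An involution in $\Aut X$ would reverse an arc. So $\Aut X$ has odd order and is solvable. Now apply Theorem~\ref{derived} and Lemma~\ref{order}.
\end{proof}

\section{Examples}\label{sec-exm}

Our first example shows that the number five in Theorem~\ref{five} cannot be lowered. It uses the classical Paley switching class.

\begin{exm}\label{paley}
A cyclic order on at most four points has an even finite globalization with eight points.
\end{exm}
\begin{proof}
Let $X$ be the projective line over $\mathbb F_7$, and choose a non-zero vector on each of its points. Put $t(x,y)=\chi(\det(x,y))$, where $\chi$ is the quadratic character. This is a tournament, because $\chi(-1)=-1$. The even $3$-hypertournament \eqref{delta} does not depend on the chosen vectors, since each of them occurs twice. So it is invariant under $G=\PSL_2(7)$.

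The group $G$ is doubly transitive and has order $168$, and only its identity fixes three points. There are $168$ ordered triples of each sign, so $G$ is transitive on the triples of a given sign. Hence every partial automorphism of $X$ defined on at most three points extends to an element of $G$.

Take $r\in G$ of order $4$. Its square fixes no point by Lemma~\ref{odd}(1), so $r$ has an orbit $A=\{x,rx,r^2x,r^3x\}$ with four points. Each triple in $A$ with increasing exponents is a cyclic shift of a triple $(r^ix,r^{i+1}x,r^{i+2}x)$, and these all have the same sign. Thus $A$ is a cyclic order. Its automorphisms are the rotations, which are induced by the powers of $r$. So $X$ is a finite globalization of $A$ and of its substructures.
\end{proof}

The third case mentioned in the Introduction needs only a parity argument. We have not found it in the literature, but claim no priority. We recall arguments of a similar kind from work of A.~Kwiatkowska, R.~Sullivan and J.~Winkel on embeddings of automorphism groups.

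\begin{exm}\label{independent}
For $k\ge3$, the class of finite oriented graphs with no independent set of size $k$ does not have EPPA.
\end{exm}
\begin{proof}
Let $A$ consist of a set $I$ of $k-2$ vertices and three further vertices $b,c,x$. Its arcs are $x\to b$, $c\to x$, and $i\to b$, $i\to c$ for all $i\in I$. Its independent sets have at most $k-1$ vertices.

The map which fixes $I$ pointwise and interchanges $b$ and $c$ is a partial automorphism. In a finite globalization it extends to an automorphism $g$. After passing to an odd power, we may assume that the order of $g$ is a power of $2$. Since $x\to b$ and $c\to x$, the vertex $x$ is moved by $g$. So some power of $g$ interchanges $x$ with another vertex $x'$, and these two are not adjacent. As $g$ fixes $I$ pointwise, $I\cup\{x,x'\}$ is an independent set of size $k$.
\end{proof}

\end{document}
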